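\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}

\begin{document}

\title{A short proof of finiteness for vertex-critical $(P_3+\ell P_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-vertex-critical graph has chromatic number $k$ and becomes $(k-1)$-colorable when any vertex is deleted. Abuadas, Cameron, Ho\`ang, and Sawada proved that, for each $k$ and $\ell$, only finitely many such graphs are $(P_3+\ell P_1)$-free. We give a proof in three short paragraphs that uses only the Pigeonhole Principle. It lowers their bound on the size of a stable set from $(k-1)^2(\ell+3)$ to $(k-1)\ell+1$, which is optimal up to a constant factor for $k\ge3$ and $\ell\ge2$. Iterating the argument gives a half-page proof of Rz\k{a}\.zewski's extension of the finiteness theorem to $(P_4+\ell P_1)$-free graphs. We also prove directly the second theorem of Abuadas et al., which describes the vertex-critical (gem, co-gem)-free graphs.
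\end{abstract}

\section{Introduction}

Deciding $k$-colorability is NP-complete for each $k\ge3$~\cite{Karp}, but forbidding an induced subgraph can make the problem tractable. For example, it is solvable in polynomial time for every fixed $k$ on $P_5$-free graphs~\cite{HKLSS} and on $(P_5+\ell P_1)$-free graphs~\cite{CGKP}. The situation is simplest in a hereditary class with finitely many $(k+1)$-vertex-critical members. One can then test the input for each of them, and any that is found certifies that there is no $k$-coloring.

For which graphs $H$ is the number of $k$-vertex-critical $H$-free graphs finite? The case $k=4$ was settled in~\cite{CGSZ}. For $k\ge5$, the graph $H$ must be an induced subgraph of $P_4+\ell P_1$ for some $\ell$ (see~\cite{HMRSV,CHS}). Finiteness was established for $H=P_2+\ell P_1$ in~\cite{CHS} and for $H=P_3+P_1$ in~\cite{CGHS}. Both results are contained in the following theorem of Abuadas, Cameron, Ho\`ang, and Sawada, which is our main subject.

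\begin{theorem}[\cite{ACHS}]\label{thm:ACHS}
For all $k\ge1$ and $\ell\ge0$, the number of $k$-vertex-critical $(P_3+\ell P_1)$-free graphs is finite.
\end{theorem}

The proof in~\cite{ACHS} sorts the vertices by their number of neighbors in a maximum stable set, determines the structure of the private neighborhoods, and separates big color classes from small ones. After seven claims, it arrives at $\alpha(G)<(k-1)^2(\ell+3)$ for $k\ge3$. The same paper shows that complete graphs and clique expansions of $C_5$ are the only possible vertex-critical (gem, co-gem)-free graphs. That proof works through the classes in a structure theorem of Karthick and Maffray~\cite{KM} and uses the Strong Perfect Graph Theorem.

After further partial results, such as~\cite{BC}, Rz\k{a}\.zewski recently resolved all remaining graphs $H$.

\begin{theorem}[\cite{Rz}]\label{thm:Rz}
For all $k\ge1$ and $\ell\ge0$, the number of $k$-vertex-critical $(P_4+\ell P_1)$-free graphs is finite.
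\end{theorem}

This gives the only other proof of Theorem~\ref{thm:ACHS} that we know of. It uses a Ramsey-type lemma on set systems to find a $P_4$-free induced subgraph with many components to which the remaining vertices are almost complete, and then shows that some of these components can be deleted. It applies to list coloring as well, and bounds the order by $2^{O(k^2)}$ for fixed $\ell$.

Our approach is to grow the vertices of a stable set into pairwise anti-complete sets for as long as possible, and then delete the set with the least chromatic number. Nothing needs to be known about the structure of these sets. We obtain the following:
\begin{itemize}
\item A short proof of Theorem~\ref{thm:ACHS}, with the bounds $\alpha(G)\le(k-1)\ell+1$ and $|V(G)|\le(k-1)^2\ell+k$.
\item A short proof of Theorem~\ref{thm:Rz} from the same lemma, though with a much weaker bound than that of~\cite{Rz} and without lists.
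\item A proof of the (gem, co-gem)-free characterization that uses neither~\cite{KM} nor the Strong Perfect Graph Theorem.
\end{itemize}

Several ingredients have appeared before. Lemma~\ref{lem:key} is a counting version of a lemma of K.~Cameron, Goedgebeur, Huang, and Shi~\cite{CGHS} on two anti-complete sets in a vertex-critical graph, and it uses their recoloring. Both~\cite{ACHS} and~\cite{Rz} exploit the fact that a vertex complete to most of a family of sets shares its color with few of them. Our choice of the set to delete parallels the choice in~\cite{ACHS} of a vertex with the fewest private neighbors. Maximality is used to force a second neighbor, in the setting of $(P_3+\ell P_1,K_3)$-free graphs, in~\cite{HKLSTVW}. The simplification here comes from combining maximality with the comparison of chromatic numbers, which replaces the structural steps of~\cite{ACHS} and~\cite{Rz}.

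\subsection{Outline}
Section~\ref{sec:P3} contains the whole proof of Theorem~\ref{thm:ACHS}, followed by examples with large stable sets. Theorem~\ref{thm:Rz} is proved in Section~\ref{sec:P4}. Section~\ref{sec:gem}, which is independent of these two, treats (gem, co-gem)-free graphs. Section~\ref{sec:conclusion} poses an open problem.

\subsection{Definitions and notation}
Graphs are finite and simple. The symbols $\chi$, $\omega$, and $\alpha$ denote the chromatic number and the largest sizes of a clique and of a stable set. A graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and all of its proper induced subgraphs are $(k-1)$-colorable. We use $P_n$, $C_n$, and $K_n$ for the path, cycle, and complete graph on $n$ vertices, $+$ for disjoint union, and $mH$ for $m$ disjoint copies of $H$. A graph is \emph{$H$-free} if it has no induced copy of $H$. The \emph{co-gem} is $P_4+P_1$, and the \emph{gem} is its complement, a $P_4$ with a fifth vertex adjacent to all four. A \emph{clique expansion} of a graph results from substituting a non-empty clique for each vertex.

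Adjacency is written $u\sim v$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, let $\chi(A)=\chi(G[A])$, and let $c(A)$ be the set of colors that a coloring $c$ uses on $A$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anti-complete} if none are. A vertex $v\notin A$ is \emph{mixed} on $A$ if it has both a neighbor and a non-neighbor in $A$. In that case, if $G[A]$ is connected, it has an edge $xy$ with $v\nsim x$ and $v\sim y$.

\section{$(P_3+\ell P_1)$-free graphs}\label{sec:P3}

Since $K_1$ is the only $1$-vertex-critical graph, we assume from now on that $G$ is $k$-vertex-critical with $k\ge2$.

A \emph{packing} is a family of pairwise disjoint and anti-complete non-empty subsets of $V(G)$, called \emph{parts}, each inducing a connected graph. It is \emph{saturated} if, for every part $A$, each vertex of $N(A)$ has a neighbor in a second part. Any packing can be saturated without changing the number of parts: as long as some $v\in N(A)$ has no neighbor in a second part, add $v$ to $A$.

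\begin{lemma}\label{lem:key}
Every packing in $G$ with $m\ge2$ parts has a part $A$ such that some $v\in N(A)$ has non-neighbors in at least $(m-1)/(k-1)$ of the other parts.
\end{lemma}
\begin{proof}
Choose a part $A$ with $\chi(A)$ minimum, and take a $(k-1)$-coloring of $G-A$. Every other part $D$ shares a color with $N(A)$. Otherwise, as $\chi(D)\ge\chi(A)$, we could color $A$ with the colors on $D$ and obtain a $(k-1)$-coloring of $G$. Hence the color of some $v\in N(A)$ appears in at least $(m-1)/(k-1)$ of the other parts, and $v$ has a non-neighbor in each of them.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell\ge0$. If $G$ is $(P_3+\ell P_1)$-free, then $\alpha(G)\le(k-1)\ell+1$ and $|V(G)|\le(k-1)^2\ell+k$. In particular, Theorem~\ref{thm:ACHS} holds.
\end{theorem}
\begin{proof}
Suppose $G$ has a stable set of size $(k-1)\ell+2$. Regard it as a packing of single vertices, saturate it, and take $A$ and $v$ from Lemma~\ref{lem:key}. Then $v$ has a neighbor $x\in A$ and a neighbor $y$ in a second part $D$. It has non-neighbors in at least $\ell+1$ parts other than $A$, and so in $\ell$ parts other than $A$ and $D$. One non-neighbor from each of these $\ell$ parts, together with the path $x,v,y$, induces $P_3+\ell P_1$, a contradiction. Finally, all but one vertex of $G$ can be covered by $k-1$ stable sets, so $|V(G)|\le(k-1)\alpha(G)+1\le(k-1)^2\ell+k$.
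\end{proof}

\subsection{Vertex-critical graphs with large stable sets}
The following examples, which are not used elsewhere, show that the bound on $\alpha$ has the right order of magnitude.

\begin{obs}\label{obs:lower}
For all $k\ge3$ and $\ell\ge2$, some $k$-vertex-critical $(P_3+\ell P_1)$-free graph has a stable set of size $\lfloor(k-1)/2\rfloor(\ell-1)+1$.
\end{obs}
\begin{proof}
It suffices to treat $k=2q+1$, since adding a universal vertex handles even $k$. Take $q$ cycles $z,p^i_1,\ldots,p^i_{2\ell}$, for $1\le i\le q$, sharing only $z$. Let $S$ consist of $z$ and the vertices $p^i_2,p^i_4,\ldots,p^i_{2\ell-2}$ for all $i$. Join each vertex outside $S$ to every vertex that is not on its cycle. Then $S$ is stable and $|S|=q(\ell-1)+1$. Every edge has an end outside $S$, and a stable set containing that end lies on one cycle, so it has size at most $\ell$. Thus the graph is even $(P_2+\ell P_1)$-free.

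After any vertex is deleted, the rest can be partitioned into $q$ induced paths and so is $2q$-colorable. Suppose the whole graph has a $2q$-coloring. The $2q$ vertices $p^i_{2\ell-1},p^i_{2\ell}$ form a clique, so each path $p^i_1,\ldots,p^i_{2\ell}$ uses only the colors of its last two vertices. The color of $z$ belongs to one of these pairs, and we have $2$-colored an odd cycle, a contradiction.
\end{proof}

\section{$(P_4+\ell P_1)$-free graphs}\label{sec:P4}

In this section $G$ is $(P_4+\ell P_1)$-free. We apply Lemma~\ref{lem:key} repeatedly, passing to a subfamily each time as in the usual proof of Ramsey's Theorem.

\begin{lemma}\label{lem:grow}
Let $p,t\ge1$ and $m=(\ell+2)k^{kp}$. If $G$ has an induced $mK_t$, then it has an induced $pK_{t+1}$.
\end{lemma}
\begin{proof}
Saturate the packing formed by the $m$ cliques to get $\mathcal P_0$, and let $n=kp$. Note that $(ks-1)/(k-1)\ge s$ for $s\ge1$. So for $i=1,\ldots,n$ in turn, Lemma~\ref{lem:key} gives a part $A_i\in\mathcal P_{i-1}$, a vertex $v_i\in N(A_i)$, and a family $\mathcal P_i\subseteq\mathcal P_{i-1}\setminus\{A_i\}$ of $(\ell+2)k^{n-i}$ parts, each containing a non-neighbor of $v_i$.

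Suppose $v_i$ is mixed on some $D\in\mathcal P_0$. Take an edge $xy$ in $D$ with $v_i\nsim x$ and $v_i\sim y$, and a neighbor $z$ of $v_i$ in a second part $D'\in\mathcal P_0$. The path $x,y,v_i,z$ and non-neighbors of $v_i$ from $\ell$ parts of $\mathcal P_i\setminus\{D,D'\}$ induce $P_4+\ell P_1$, a contradiction. Therefore $v_i$ is complete to $A_i$ and anti-complete to every part of $\mathcal P_i$, including $A_j$ for all $j>i$. In particular, $v_1,\ldots,v_n$ are distinct.

As $G$ is $k$-colorable, some $p$ of these vertices form a stable set $\{v_i:i\in I\}$. Let $i<j$ be in $I$ and let $y\in A_j$. If $v_j$ had a neighbor $x\in A_i$, then the path $v_i,x,v_j,y$ and vertices from $\ell$ parts of $\mathcal P_n$ would induce $P_4+\ell P_1$. Hence the $p$ sets $A_i\cup\{v_i\}$ with $i\in I$ are pairwise anti-complete, and each contains a $K_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rz}]
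Set $m_{k+1}=1$ and $m_t=(\ell+2)k^{km_{t+1}}$ for $t=k,\ldots,1$. If $\alpha(G)\ge m_1$, then $k$ applications of Lemma~\ref{lem:grow} produce a $K_{k+1}$, contrary to $\chi(G)=k$. Thus $|V(G)|\le k\alpha(G)<km_1$.
\end{proof}

\section{(gem, co-gem)-free graphs}\label{sec:gem}

Now let $G$ be (gem, co-gem)-free. Finiteness for this class already follows from Section~\ref{sec:P4} with $\ell=1$. To recover the exact description in~\cite{ACHS}, we grow a stable set of size three.

\begin{lemma}\label{lem:alpha2}
$\alpha(G)\le2$.
\end{lemma}
\begin{proof}
Suppose not. Choose a maximal set $X$ such that $G[X]$ has at least three components, and let $B=V(G)\setminus X$.

\begin{claim}\label{cla:almost}
Each $b\in B$ is complete to all but at most one component of $G[X]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:almost}]
By maximality, $b$ is anti-complete to at most one component. So we may assume that some component $D$ has an edge $xy$ with $b\nsim x$ and $b\sim y$. Take a neighbor $z$ of $b$ in another component $D'$. The path $x,y,b,z$ does not extend to a co-gem, so $b$ is complete to all components other than $D$ and $D'$. Repeating this with $z$ in a third component shows that $b$ is complete to $D'$ as well.
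\end{proof}

Let $X_2$ and $X_3$ be two components with the largest chromatic numbers and let $X_1$ be the union of the others, so that $\chi(X_1)\le\min\{\chi(X_2),\chi(X_3)\}$. By Claim~\ref{cla:almost}, $B$ is partitioned into the set $B_0$ of vertices complete to $X$ and the sets $B_i$ of vertices with a non-neighbor in $X_i$, for $i=1,2,3$. Moreover, $B_i$ is complete to $X\setminus X_i$.

\begin{claim}\label{cla:edge}
Let $\{h,i,j\}=\{1,2,3\}$, and let $u\in B_i$ and $v\in B_j$ be adjacent. Then
\begin{itemize}
\item[(a)] every neighbor $w\in B_0\cup B_i$ of $u$ is adjacent to $v$;
\item[(b)] no $w\in B_0\cup B_h$ is adjacent to both $u$ and $v$; and
\item[(c)] if $i\ne1$, then $u$ is anti-complete to $X_i$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:edge}]
Take $x_i\in X_i$, $x_j\in X_j$, and $x_h\in X_h$ with $x_i\nsim u$ and $x_j\nsim v$. Each failure gives a gem. In (a), $u$ would be complete to the induced path $x_j,w,x_h,v$. In (b), $w$ would be complete to the induced path $x_j,u,v,x_i$. In (c), the connected set $X_i$ would have an edge $xy$ with $u\nsim x$ and $u\sim y$, and $v$ would be complete to the induced path $x,y,u,x_h$.
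\end{proof}

For $i\in\{1,2,3\}$, a \emph{cell of type $i$} is a component of $G[B_i]$ with a neighbor in $B_j$ for some $j\in\{1,2,3\}\setminus\{i\}$. Let $L$ be the union of the cells, and call two cells \emph{adjacent} if an edge joins them. Every cell is adjacent to another, adjacent cells have different types, and by (a) adjacent cells are complete to each other. Thus Claim~\ref{cla:edge} applies to every $u\in L$. By (a) and (b), $u$ has no neighbor in $B_0$, so $L$ is anti-complete to $B\setminus L$. By (c), a cell of type $i\ne1$ is anti-complete to $X_i$.

\begin{claim}\label{cla:bip}
The adjacency graph of the cells is bipartite.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:bip}]
Choosing one vertex from each cell gives an induced copy of this graph in $G$. It has no triangle by (b). An induced $C_5$ in it would have at most one vertex in some $B_i$ with $i\in\{1,2,3\}$, and a vertex of $X_i$ would then yield a gem. Every longer induced odd cycle contains a co-gem.
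\end{proof}

Take a $(k-1)$-coloring $c$ of $G-X_1$ with $|c(B)|$ minimum. The colors missing from $B$ do not suffice to color $X_1$, so
\begin{equation}\label{eq:few}
k-1-|c(B)|<\chi(X_1).
\end{equation}
Hence $T_i=c(X_i)\cap c(B)$ is non-empty for $i=2,3$. Put $T_1=\emptyset$ and $R=c(B)\setminus(T_2\cup T_3)$. A vertex of $B$ with a color in $T_i$ lies in $B_i$. So $T_2\cap T_3=\emptyset$, and a cell of type $i$ uses only colors in $T_i\cup R$. Choose $\beta\in T_2$ and $\gamma\in T_3$, and let $T_i'=T_i\setminus\{\beta,\gamma\}$. For a cell $Q$ of type $i$, let $d(Q)=\max\{0,\chi(Q)-|T_i'|\}$.

\begin{claim}\label{cla:demand}
If $Q$ and $Q'$ are adjacent cells, then $d(Q)+d(Q')\le|R|+1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:demand}]
We have $d(Q)\le|c(Q)\cap R|+1$, and the $1$ can be dropped if $Q$ has type $1$ or $d(Q)=0$. The same holds for $Q'$, and $c(Q)\cap c(Q')=\emptyset$. So we may assume that the types are $2$ and $3$ and that $d(Q),d(Q')>0$. Now $Q$, $Q'$, and $X_1$ are pairwise complete and induce a proper subgraph of $G$. By~\eqref{eq:few}, $\chi(Q)+\chi(Q')\le k-1-\chi(X_1)\le|c(B)|-1$. Therefore $d(Q)+d(Q')\le|c(B)|-1-|T_2'|-|T_3'|=|R|+1$.
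\end{proof}

We finish by removing $\beta$ from $B$. Uncolor $L$, change $\gamma$ to $\beta$ on $X_3$, and change $\beta$ to $\gamma$ on $B_2\setminus L$. This creates no conflict, since $\beta$ now appears only on the anti-complete sets $X_2$ and $X_3$, and $\gamma$ only on the anti-complete sets $B_2\setminus L$ and $B_3\setminus L$.

Order the set $R\cup\{\gamma\}$ and fix a bipartition of the cells. Color each cell $Q$ of type $i$ using $T_i'$ together with the first $d(Q)$ or the last $d(Q)$ colors of $R\cup\{\gamma\}$, according to its side of the bipartition. By Claim~\ref{cla:demand}, this is possible and adjacent cells receive disjoint sets of colors. If a color given to $Q$ appears on $X_2\cup X_3$, then it belongs to $T_i'$ and appears there only on $X_i$, which is anti-complete to $Q$. As $L$ is anti-complete to $B\setminus L$, we have a $(k-1)$-coloring of $G-X_1$ in which $B$ uses only colors from $c(B)\setminus\{\beta\}$. This contradicts the choice of $c$.
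\end{proof}

The remaining step is routine. It uses K\H{o}nig's Theorem~\cite{Konig} in the following form: the complement of a bipartite graph satisfies $\chi=\omega$.

\begin{theorem}[\cite{ACHS}]
A vertex-critical (gem, co-gem)-free graph that is not complete is a clique expansion of $C_5$.
\end{theorem}
\begin{proof}
Let $G$ be such a graph and let $H=\overline G$. Then $H$ is co-gem-free, and it is triangle-free by Lemma~\ref{lem:alpha2}. Since $G$ is vertex-critical and not complete, $\chi(G)>\omega(G)$, so $H$ is not bipartite. A shortest odd cycle of $H$ is induced and therefore has length five. Call it $z_1,\ldots,z_5$, with indices modulo $5$.

On any induced $C_5$ in $H$, each vertex of $H$ has at least two neighbors, since there is no co-gem, and no two consecutive neighbors, since there is no triangle. Hence $V(H)$ is partitioned into sets $Z_1,\ldots,Z_5$, where $Z_i$ consists of the vertices whose neighbors on our cycle are exactly $z_{i-1}$ and $z_{i+1}$. The set $Z_i\cup Z_{i+2}$ is stable in $H$ because it is complete to $z_{i+1}$. Replacing $z_i$ by any $a\in Z_i$ gives another induced $C_5$, and each vertex of $Z_{i+1}$ needs $a$ as its second neighbor on that cycle. So $Z_i$ is complete to $Z_{i+1}$ in $H$. As $C_5$ is self-complementary, $G$ is a clique expansion of $C_5$.
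\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorem~\ref{thm:main} and Observation~\ref{obs:lower}, the largest possible stable set in a $k$-vertex-critical $(P_3+\ell P_1)$-free graph has size $\Theta(k\ell)$ for $k\ge3$ and $\ell\ge2$. For $P_4+\ell P_1$, the argument of Section~\ref{sec:P4} gives only a tower-type bound on the order, while~\cite{Rz} gives $2^{O(k^2)}$ for fixed $\ell$. The distance between these bounds and that of Theorem~\ref{thm:main} suggests the following question.

\begin{problem}
Is the order of a $k$-vertex-critical $(P_4+\ell P_1)$-free graph bounded by a polynomial in $k$ and $\ell$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACHS} T.~Abuadas, B.~Cameron, C.~T. Ho\`ang, and J.~Sawada. Vertex-critical $(P_3+\ell P_1)$-free and vertex-critical (gem, co-gem)-free graphs. arXiv:2206.03422, 2022.

\bibitem{BC} I.~Beaton and B.~Cameron. Vertex-critical graphs in subfamilies of $(P_4+\ell P_1)$-free graphs. arXiv:2604.06999, 2026.

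\bibitem{CHS} B.~Cameron, C.~T. Ho\`ang, and J.~Sawada. Dichotomizing $k$-vertex-critical $H$-free graphs for $H$ of order four. \emph{Discrete Appl. Math.}, 312:106--115, 2022.

\bibitem{CGHS} K.~Cameron, J.~Goedgebeur, S.~Huang, and Y.~Shi. $k$-Critical graphs in $P_5$-free graphs. \emph{Theoret. Comput. Sci.}, 864:80--91, 2021.

\bibitem{CGSZ} M.~Chudnovsky, J.~Goedgebeur, O.~Schaudt, and M.~Zhong. Obstructions for three-coloring and list three-coloring $H$-free graphs. \emph{SIAM J. Discrete Math.}, 34:431--469, 2020.

\bibitem{CGKP} J.-F. Couturier, P.~A. Golovach, D.~Kratsch, and D.~Paulusma. List coloring in the absence of a linear forest. \emph{Algorithmica}, 71:21--35, 2015.

\bibitem{HKLSTVW} C.~Henderson, H.~Koerts, T.~LaGrange, S.~Spirkl, A.~Totschnig, M.~Vicenzo, and R.~Whitman. Almost perfect graph classes. arXiv:2609.01906, 2026.

\bibitem{HKLSS} C.~T. Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada, and X.~Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. \emph{Algorithmica}, 57:74--81, 2010.

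\bibitem{HMRSV} C.~T. Ho\`ang, B.~Moore, D.~Recoskie, J.~Sawada, and M.~Vatshelle. Constructions of $k$-critical $P_5$-free graphs. \emph{Discrete Appl. Math.}, 182:91--98, 2015.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KM} T.~Karthick and F.~Maffray. Coloring (gem, co-gem)-free graphs. \emph{J. Graph Theory}, 89:288--303, 2018.

\bibitem{Konig} D.~K\H{o}nig. Gr\'afok \'es m\'atrixok. \emph{Mat. Fiz. Lapok}, 38:116--119, 1931.

\bibitem{Rz} P.~Rz\k{a}\.zewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835, 2026.

\end{thebibliography}

\end{document}
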